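\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\Scl}{S_{\mathrm{cl}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The Poisson sigma model on bundles of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
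The Poisson sigma model is studied in perturbation theory on arbitrary bundles of closed oriented surfaces. In a holomorphic gauge the loop expansion of the effective action is shown to terminate: there are no corrections for spheres, and at most $3g-2$ loops in genus $g\ge1$. For torus bundles the effective action is computed in closed form. Its one-loop term is given by Eisenstein series and can be nontrivial in cohomology. The partition function on the torus, regularized by worldsheet supersymmetry, is proved to be the Euler characteristic of the target for every Poisson structure. For symplectic targets no regularization is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper deals with the Poisson sigma model \cite{I,SS} on a closed, connected, oriented surface $\Sigma$ of genus $g$ which varies in a smooth bundle $p\colon\CC\to B$. The setting is that of Bonechi, Cattaneo and Mnev \cite{BCM}. The Poisson structure $\pi$ of the target $M$ is treated as an interaction, and integrating out the fluctuations around constant maps leaves an effective action $S$ on the vacua. Unless $g=1$, we assume $\pi$ to be unimodular. For a bundle, $S$ is an inhomogeneous differential form on $B$. Its zero-form part belongs to a single surface, and the higher parts describe how diffeomorphisms of $\Sigma$ act on the quantum theory.

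For a single surface, \cite{BCM} proves that quantum corrections are absent if $g=1$ or if $\pi$ is regular. Campos and Willwacher \cite{CW} settled the sphere, and Campos, Idrissi and Willwacher \cite{CIW} showed that the corrections are trivial up to equivalence in every genus. Our first result covers all form degrees: in a holomorphic gauge the loop expansion terminates for every bundle. Sphere bundles have no corrections. For $g\ge1$ there are at most $3g-2$ loops, at most $k+1$ in form degree $k$, and none in form degree zero (Theorems~\ref{t:high} and~\ref{t:torus}). For holomorphic families of genus $g\ge2$ over a compact K\"ahler base, all corrections vanish on passing to the cohomology of the base. Going over to a smooth propagator only requires a universal redefinition of the vertex, starting at order $\hbar^3$.

Our second result is a closed formula for torus bundles. The only correction is a sum of odd wheels weighted by Eisenstein series. Already for the mapping torus of a Dehn twist it can be a nonzero class in the Poisson complex (Proposition~\ref{p:nontrivial}). So the bound is attained for $g=1$, and in families one finds nonzero invariants of the kind proposed at the end of \cite{BCM}.

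Finally, we consider the integral over vacua on the torus. In \cite{BCM} it is shown to be the Euler characteristic of $M$ when $\pi$ is K\"ahler or zero. For general $\pi$ a supersymmetric regularization is introduced there, with an argument that passes through an undefined integral. We give a class of gauge fixings for which the regularized integral converges, and prove that it equals $\chi(M)$ for every Poisson structure (Theorem~\ref{t:euler}). For symplectic $\pi$ this also holds without regularization, as was expected in \cite{BCM}.

Several ingredients come from earlier work. The logarithmic propagators, and their interpolation with the smooth one, were studied on the plane and half-plane in \cite{ARTW,RW}. Our exactness argument combines Kontsevich's vanishing lemma \cite[\S6.6]{K} with the proof of K\"ahler formality \cite{DGMS}. Holomorphic gauges are used to bound the loop order on flat space in \cite{GW}. Graph integrals of Green functions on curves appear in Kawazumi's harmonic Magnus expansion \cite{Ka}, in Hodge correlators \cite{Go,KT} and in flat connections over moduli space \cite{DESZ}. Eisenstein series are familiar from the elliptic KZB connection \cite{CEE} and from the wheels of holomorphic sigma models \cite{Co}. Fiberwise partition functions for framed bundles are constructed in \cite{P}, and the graph complex of a surface is studied in \cite{Fe}.

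Section~\ref{s:formal} recalls formal coordinates. In Section~\ref{s:bundle} we define the effective action and prove its master equation, and in Section~\ref{s:comp} we compute it. Section~\ref{s:pf} treats the partition function on the torus. The comparison of gauges is postponed to Section~\ref{s:gauges}.

\section{Formal coordinates on the target}\label{s:formal}
We recall what is needed from \cite[\S\S2--3]{BCM}. A formal exponential map $\phi$ turns $\pi$ into a formal vertical bivector field $T\phi^*\pi$ on $TM$. It also determines the Grothendieck connection $\dd_x+R$, where $R$ is a one-form on $M$ with values in formal vertical vector fields. In a local frame of $TM$, let $y^i$ be the fiber coordinates and let $\theta_i$ be odd variables standing for $\de/\de y^i$. Signs follow the total parity, form degrees included. The vertex of the theory is the even element
\[
Y=\tfrac\epsilon2\,(T\phi^*\pi)^{ij}\theta_i\theta_j+\theta_iR^i ,
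\]
where $\epsilon$ is a formal parameter. Put $[Y,Y]=2\,\de_{y^i}Y\,\de_{\theta_i}Y$. The Jacobi identity, the flatness of the connection and the horizontality of $T\phi^*\pi$ combine into
\begin{equation}\label{e:MC}
\dd_xY+\tfrac12[Y,Y]=0 .
\end{equation}
If $\pi$ is unimodular, we choose $\phi$ and the frames so that the invariant volume form becomes $\dd y^1\cdots\dd y^m$, with $m=\dim M$. Then
\begin{equation}\label{e:div}
\Div Y:=\de_{y^i}\de_{\theta_i}Y=0 .
\end{equation}
Under a change of frame, $Y$ transforms as a tensor up to a term $\theta_iA^i_jy^j$, where $A$ is a matrix of one-forms. All graph sums below converge in the filtration by the order in $\epsilon$ plus the form degree on $M$.

\section{PSM on a surface bundle}\label{s:bundle}
\subsection{Gauge fixing}
Choose a complex structure on the fibers of $p$, and let $z$ denote a local fiberwise holomorphic coordinate. We write $\CC^V$ for the $V$-th fiber power and $p_*$ for integration over its fibers. Subscripts indicate pullbacks from the factors, $\int_2$ is integration over the second factor, and $\delta$ is the current of the diagonal. For a real parameter $s$ set
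\[
L(f)=\frac{\log|f|^2}{2\pi\ii},\qquad
\lambda_s(f)=\frac1{2\pi\ii}\Bigl((1-s)\frac{\dd f}f-s\frac{\dd\bar f}{\bar f}\Bigr),\qquad
\dd_s=(1-s)\de-s\bar\de .
\]
Both $L$ and $\lambda_s$ turn products into sums, and $\lambda_s(f)=\dd_sL(f)$ for holomorphic $f$.

The vacua form the bundle $\HH=H^\bullet(\Sigma)\otimes(TM\oplus T^*[1]M)$ over $B\times M$, which is flat along $B$. A \emph{gauge} consists of the following data.
\begin{enumerate}
\item Closed forms $\chi_\alpha$ on $\CC$ that represent, on each fiber, a local flat basis of $H^\bullet(\Sigma)$, and transform linearly with this basis. They define the superfields $\sfw=(\mathsf A,\mathsf B)=\sum\chi_\alpha w^\alpha$, where the $w^\alpha$ are coordinates on $\HH$. They also define the K\"unneth representative $h=\sum h^{\alpha\beta}\chi_{\alpha,1}\chi_{\beta,2}$ of the diagonal class, with constant $h^{\alpha\beta}$.
\item A function $G$ and a one-form $\omega_0$ on $\CC^2$, both symmetric and smooth off the diagonal. Near the diagonal, $G-L(z_1-z_2)$ and $\omega_0-\lambda_0(z_1-z_2)$ are smooth. On each fiber $\omega_0=\de G$. Finally,
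\begin{equation}\label{e:gauge}
\dd\omega_0=\delta-h,\qquad \int_2G\,\chi_{\alpha,2}=\int_2\omega_0\,\chi_{\alpha,2}=0 .
\end{equation}
\end{enumerate}
Gauges are constructed in Section~\ref{s:comp}. The propagator is $\omega=\omega_0-s\,\dd G$. We call $s=0$ the \emph{holomorphic gauge} and $s=\frac12$ the \emph{smooth gauge}. In the latter the singular part is $\dd\arg(z_1-z_2)/2\pi$, as in \cite{BCM,CW}.

\subsection{Products of propagators}
Let $X$ be a complex manifold with a normal crossings divisor $\bigcup D_j$, given by local equations $z_j=0$. Call a form \emph{logarithmic} if it is locally a polynomial in the $\lambda_s(z_j)$ with smooth forms as coefficients. Let $\Res_j$ extract the coefficient of $\lambda_s(z_j)$, written on the left, and restrict it to $D_j$.

\begin{Lem}\label{l:log}
If $\Lambda$ is logarithmic, then $\Lambda$ and $L(z_j)\Lambda$ are locally integrable, and $\dd_s$ acts on them as currents by the pointwise formula. The current $\dd\Lambda$ is the pointwise differential plus $\sum_j\delta_{D_j}\Res_j\Lambda$.
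\end{Lem}
\begin{proof}
Since $\lambda_s(z_j)^2=0$, our forms are sums of smooth forms times products of the currents $L$, $\lambda_s$ and $L\lambda_s$ in distinct coordinates. These one-variable currents are locally integrable and satisfy
\[
\dd_sL=\lambda_s,\quad \dd_s\lambda_s=0,\quad \dd_s(L\lambda_s)=\tfrac12\dd_s^2(L^2)=0,\quad \dd\lambda_s=\delta .
\]
The Leibniz rule holds for products of currents in distinct coordinates.
\end{proof}

Suppose that $X$ is compact and that $f_1,\dots,f_r$, $r\ge1$, are meromorphic with zeros and poles in the divisor. The product of the $\lambda_s(f_i)$ is then $\dd_s$-exact, and we recover Kontsevich's vanishing lemma:
\begin{equation}\label{e:K}
\int_X\lambda_s(f_1)\cdots\lambda_s(f_r)=0 .
\end{equation}
The same argument on a fiber of $p$ gives $\int_2\omega_{12}\,\omega_{23}=0$.

\begin{Lem}\label{l:leibniz}
Let $\Gamma$ be a graph on $V$ vertices without tadpoles or multiple edges. Then $\omega_\Gamma=\prod_e\omega_e$ is integrable along the fibers of $\CC^V\to B$. Its differential as a current is given by the Leibniz rule and $\dd\omega=\delta-h$.
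\end{Lem}
\begin{proof}
The question is local, so we work on $B\times\mathbb C^V$. Pull back to the Fulton--MacPherson blow-up of $\mathbb C^V$ \cite{FM}. It has a normal crossings divisor with components $D_I$, indexed by the sets $I$ of at least two vertices. The function $z_{ab}=z_a-z_b$ vanishes simply on the $D_I$ with $a,b\in I$, and nowhere else. Hence $\omega_\Gamma$ is logarithmic, with coefficients depending smoothly on $B$, and Lemma~\ref{l:log} applies.

Generically $D_I$ is a product of two factors. One is the diagonal on which the points of $I$ coincide. The other is the space $C_I$ of configurations of $I$ in $\mathbb C$ modulo complex affine maps, which is compactified by $\overline M_{0,|I|+1}$. Edges not contained in $I$ give forms pulled back from the diagonal. If $e_0,\dots,e_r$ are the edges contained in $I$, the residue of their product is
\begin{equation}\label{e:res}
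\prod_{i=1}^r(\omega_{e_i}-\omega_{e_0})=\prod_{i=1}^r\lambda_s(z_{e_i}/z_{e_0}),
\end{equation}
because the smooth parts of the $\omega_{e_i}$ agree on the diagonal. For $|I|=2$ this is $1$, and we obtain a term of the Leibniz rule. For $|I|\ge3$ the integral over $C_I$ vanishes, by degree or by \eqref{e:K}.
\end{proof}

\subsection{The effective action}
On functions of several copies of $(y,\theta)$, consider the odd operators
\[
\sfP_{ab}=\de^{(a)}_{y^i}\de^{(b)}_{\theta_i}+\de^{(a)}_{\theta_i}\de^{(b)}_{y^i}.
\]
They anticommute and square to zero. Let $\Delta$ be the BV Laplacian on $\HH$ and $(\ ,\ )$ its bracket. We normalize it by $\Delta(\mathsf A^i_a\mathsf B_{j,b})=h_{ab}\delta^i_j$, so that
\begin{equation}\label{e:Delta}
\Delta f(\sfw_1,\dots,\sfw_V)=\Bigl(\sum_{a<b}h_{ab}\sfP_{ab}+\sum_ah_{aa}\Div_a\Bigr)f .
\end{equation}
With $u=-\ii\hbar$, the Feynman expansion reads
\begin{equation}\label{e:Z}
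Z=\sum_{V\ge0}\frac1{V!\,u^V}\,p_*\Bigl(\prod_{a<b}(1+u\,\omega_{ab}\sfP_{ab})\,Y_1\cdots Y_V\Bigr),\qquad S=u\log Z .
\end{equation}
Here the arguments of $Y_a$ are replaced by $\sfw_a$ after differentiation. Thus $S$ is a sum over connected graphs with labeled vertices. A graph with $E$ edges has $\ell=E-V+1$ loops and comes with the factor $u^\ell/V!$. The graph with one vertex gives the classical action on vacua, $\Scl=p_*Y(\sfw)$.

\begin{Prop}\label{p:QME}
Assume \eqref{e:div}, or assume that $h$ vanishes on the diagonal. Then, with $\dd=\dd_B+\dd_x$,
\begin{equation}\label{e:QME}
\dd S+\tfrac12(S,S)-\ii\hbar\Delta S=0 .
\end{equation}
\end{Prop}
\begin{proof}
We have to show that $(\dd+u\Delta)Z=0$. Differentiate \eqref{e:Z} using Lemma~\ref{l:leibniz}. The terms containing $-h_{ab}$ add up to $-u\Delta Z$ by \eqref{e:Delta}, since $\sfP_{ab}^2=0$ and $h_{aa}\Div Y=0$. On the support of $\delta_{ab}$ we have
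\[
(1+u\,\omega_{ac}\sfP_{ac})(1+u\,\omega_{bc}\sfP_{bc})=1+u\,\omega_{ac}(\sfP_{ac}+\sfP_{bc}).
\]
So $a$ and $b$ merge into one vertex carrying $[Y,Y]$. Combining these terms for $V+1$ vertices with the $\dd_x$ terms for $V$ vertices, we get an insertion of $\dd_xY+\frac12[Y,Y]$ with coefficient $1/((V-1)!\,u^V)$. It vanishes by \eqref{e:MC}.
\end{proof}

\begin{Rem}
A vertex $\theta_iA^i_jy^j$ carries at most two edges. By \eqref{e:gauge} and $\int_2\omega_{12}\omega_{23}=0$, it contributes only to $\Scl$. Differentiating \eqref{e:gauge} shows that $p_*(\chi_\alpha\chi_\beta)$ is the constant Poincar\'e pairing, so this contribution generates the action of $A$ on $\HH$. Hence the expressions for $S$ in different frames fit together over $M$.
\end{Rem}

As in \cite[\S6]{BCM}, quantum canonical transformations are the flows of $\dd T+(S,T)-\ii\hbar\Delta T$. A solution of \eqref{e:QME} over $B$ times an interval is the same as a path of solutions together with such a generator $T$.

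\section{Computation of the effective action}\label{s:comp}
\subsection{Genus at least two}
Let $\CC\to B$ first be a holomorphic family. Locally on $B$, fix a symplectic homology basis, with period matrix $\Omega$. Let $\mathsf z\in\mathbb C^g$ be a lift of the Abel--Jacobi image of $(2g-2)x-K$, divided by $2g-2$. Here $x\in\CC$ and $K$ is the canonical class. Write $\mathsf z=q+\Omega q'$ with $q,q'$ real. The forms $\dd q^i$, $\dd q'^i$ are closed and single valued, and on each fiber they are the harmonic forms dual to the basis. Moreover
\begin{equation}\label{e:type}
\dd q+\Omega\,\dd q'=\dd\mathsf z-\dd\Omega\;q'
\end{equation}
has type $(1,0)$ on $\CC$.

Let $\varrho|\dd z|^2$ be the fiberwise hyperbolic metric, with Chern form $c$, and let $\mathcal E$ be the prime form \cite{Fay}. Set
\[
2\pi\ii\,G=\log\bigl(|\mathcal E|^2\sqrt{\varrho_1\varrho_2}\bigr)-2\pi\,(q_1'-q_2')^t\,\im\Omega\,(q_1'-q_2') .
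\]
This is single valued by the quasi-periodicity of $\mathcal E$. For $Q=q'^t\im\Omega\,q'$ we have $2\ii\,\de Q=2q'^t\dd\mathsf z-q'^t\dd\Omega\,q'$. By \eqref{e:type}, $\dd\de Q=\ii\,\dd q^t\dd q'$. Applying this to $\mathsf z_1-\mathsf z_2$ gives
\begin{equation}\label{e:h}
\dd\de G=\delta-\bigl(\nu_1+\nu_2-\dd q_1^t\dd q_2'-\dd q_2^t\dd q_1'\bigr),\qquad \nu=\dd q^t\dd q'+\tfrac12c ,
\end{equation}
a known identity (cf.\ \cite{dJ}). The form $\nu$ is closed, of type $(1,1)$, and has fiber integral $g+(1-g)=1$.

By \eqref{e:h}, the function $f=\int_2G\nu_2$ is harmonic on each fiber, so it is a function on $B$. Replace $G$ by $G-f$ and $\nu$ by $\nu+\frac12\dd\de f$. Then \eqref{e:h} still holds and $\int_2G\nu_2=0$. Take $\chi=(1,\dd q,\dd q',\nu)$ and $\omega_0=\de G$, so that $\omega=\dd_sG$. The remaining conditions in \eqref{e:gauge} follow by degree and integration by parts, since $\de\nu=0$ and $\dd q,\dd q'$ are $\de$-closed on each fiber.

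The normalized $G$ is determined by its properties on each fiber, so the gauge is independent of the homology basis. A smooth bundle with a fiberwise complex structure is locally pulled back from the universal curve over Teichm\"uller space \cite{EE}. Our gauge therefore pulls back to every smooth bundle of genus $g$.

Linear functions on $\HH$ take values in $H_\bullet(\Sigma)$, which carries a variation of Hodge structure with types $(0,0)$, $(-1,0)$, $(0,-1)$ and $(-1,-1)$. Grade the forms with values in its tensor powers by the sum of the form type and the Hodge type. The flat differential then splits as $D'+D''$, with bidegrees $(1,0)$ and $(0,1)$ \cite[\S2]{Z}. Put $D_s=(1-s)D'-sD''$. This derivation commutes with $p_*$, and it equals $\dd_s$ on scalar forms.

\begin{Thm}\label{t:high}
Let $g\ge2$ and let $\pi$ be unimodular.
\begin{enumerate}
\item For every smooth bundle, in the holomorphic gauge, $S$ is a polynomial in $\hbar$ of degree at most $3g-2$. Its component of form degree $k$ on $B$ has degree at most $k+1$.
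\item For every holomorphic family and every $s$, we have $D_s\Scl=0$, and the contribution of each graph with at least one edge is $D_s$-exact.
\item For every smooth bundle and every $s$, the components of $S$ and $\Scl$ of form degree zero on $B$ agree.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) It suffices to treat the universal curve. For $s=0$ the propagator has type $(1,0)$ on the total space $\CC^2$. The integrand of a graph thus has holomorphic degree at least $E$, and fiber integration lowers this degree by $V$. A nonzero contribution therefore has holomorphic degree at least $E-V=\ell-1$. This degree is at most $k$, and at most the dimension $3g-3$ of Teichm\"uller space.

(2) The superfields $\sfw$ have bidegree $(0,0)$. For $1$ and $\nu$ this is clear. For the one-forms it follows from \eqref{e:type} and its conjugate, since $\dd q+\Omega\,\dd q'$ is the pairing with the holomorphic differentials. Being closed and of pure bidegree, $\sfw$ is killed by $D'$ and by $D''$. Hence $D_s\Scl=0$.

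Now let $e$ be the first edge of $\Gamma$, and let $f(\sfw_1,\dots,\sfw_V)$ be its target factor. Off the diagonals we have $\dd_s\omega=0$, so
\[
\omega_\Gamma\,f=D_s\bigl(G_e\,\omega_{\Gamma\setminus e}\,f\bigr).
\]
By Lemma~\ref{l:log}, applied on the blow-up used in Lemma~\ref{l:leibniz}, this also holds for currents. Apply $p_*$.

(3) A $D_s$-exact form has no component of degree zero.
\end{proof}

\begin{Cor}
Let the family be holomorphic over a compact K\"ahler base. Consider the formality quasi-isomorphisms
\[
\Omega^\bullet(B;\,\cdot\,)\longleftarrow\ker D_s\longrightarrow H^\bullet(B;\,\cdot\,)
\]
with coefficients in functions on $\HH$. Then $S$ lies in the middle term, and its image on the right is the class of $\Scl$.
\end{Cor}
\begin{proof}
The $D'D''$-lemma holds for polarized variations of Hodge structure on compact K\"ahler manifolds \cite[\S2]{Z}. It implies the same lemma for the two independent combinations $D'+D''$ and $D_s$. As in \cite{DGMS}, both arrows are then quasi-isomorphisms, the second being the quotient by the image of $D_s$. Now use Theorem~\ref{t:high}(2).
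\end{proof}

\subsection{The sphere}
The structure group reduces to $SO(3)$ \cite{EE}, and we choose a connection. Let $\mu$ be the invariant area form of total area one. On $S^2\times S^2$ take
\[
2\pi\ii\,G=\log\frac{|z_1-z_2|^2}{(1+|z_1|^2)(1+|z_2|^2)}+\mathrm{const},
\]
with zero mean. Then $\dd\de G=\delta-\mu_1-\mu_2$. The contraction of $\de G$ with an infinitesimal rotation is smooth, and it is an equivariant moment map for $\mu_1+\mu_2$. Such a moment map is unique. Extend $\de G$ by zero on horizontal vectors to get $\omega_0$. The Chern--Weil homomorphism gives $\dd\omega_0=\delta-\nu_1-\nu_2$, where the closed form $\nu$ is $\mu$ plus the curvature paired with the moment map. With $\chi=(1,\nu)$ we have a gauge, because $\int_2\omega_0\nu_2$ is a rotation invariant vertical one-form and hence zero.

In the holomorphic gauge, the only source of $\dd\bar z_a$ is the form $\mu_a$, which also contains $\dd z_a$. So each vertex is saturated by its own $\mu_a$, and any further factor $\omega_0$ gives zero. Therefore $S=\Scl$ for every sphere bundle.

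\subsection{The torus}\label{ss:torus}
The structure group reduces to $T^2\rtimes SL_2(\mathbb Z)$ \cite{EE}. Locally on $B$ we have fiber coordinates $q^1,q^2\in\mathbb R/\mathbb Z$, connection forms $e^1,e^2$ with curvatures $F^i=\dd e^i$, and a modulus $\tau$ with $z=q^1+\tau q^2$. Put $\zeta=e^1+\tau e^2$ and $\chi=(1,e^1,e^2,e^1e^2)$. Then $h=(e^1_1-e^1_2)(e^2_1-e^2_2)$ vanishes on the diagonal, so $\pi$ may be arbitrary.

We pull $G$ and $\omega_0=\de G$ back from the universal elliptic curve by the difference map $(q_1,q_2)\mapsto q=q_1-q_2$. There we take
\[
2\pi\ii\,G=\log\Bigl|\frac{\vartheta_1(z|\tau)}{\eta(\tau)}\Bigr|^2-2\pi\frac{(\im z)^2}{\im\tau}
=-\frac{\im\tau}\pi\sum_{n\ne0}\frac{e^{2\pi\ii\,n\cdot q}}{|n_2-n_1\tau|^2},
\]
where $n\in\mathbb Z^2$ and the second equality is Kronecker's limit formula. With $\mu_n=2\pi\ii(n_2-n_1\tau)$, termwise differentiation gives
\begin{equation}\label{e:fourier}
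\omega_0=-\sum_{n\ne0}e^{2\pi\ii\,n\cdot q}\Bigl(\frac{\zeta_1-\zeta_2}{\mu_n}+\frac{\dd\tau}{\mu_n^2}\Bigr).
\end{equation}
The coefficient of $\zeta_1-\zeta_2$ has a simple pole, and that of $\dd\tau$ is bounded. There is no constant Fourier mode, which yields the integral conditions in \eqref{e:gauge}.

If $F\neq0$, the $\chi_\alpha$ are not closed. Instead $\dd\sfw=F^i\delta_i\sfw$, where $\delta_i$ is the vector field on $\HH$ with $\delta_i\sfw=\de\sfw/\de e^i$. The proof of Proposition~\ref{p:QME} then gives $(\dd-F^i\delta_i+u\Delta)Z=0$. The quadratic Hamiltonians $\mathsf t_i$ of the $\delta_i$ commute and are $\Delta$-closed. So \eqref{e:QME} holds once $-F^i\mathsf t_i$ is added to $\Scl$, and we do this from now on.

Let the indices $j,l$ run over all the variables $y,\theta$, with parities $|j|,|l|$. Let $\de^j$ be the derivative in the conjugate variable, so that $\sfP_{ab}=\de_j^{(a)}\de^{j(b)}$. Regard $\sfw$ as a function of the odd variables $\zeta$ and $e^2$, and define
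\[
N^j{}_l=(-1)^{|j|}\frac\de{\de e^2}\bigl(\de^j\de_lY(\sfw)\bigr),\qquad \GG_k(\tau)=\sum_{n\ne0}\mu_n^{-k}.
\]
The even supermatrix $N$ depends on $\zeta$ but not on $e^2$.

\begin{Thm}\label{t:torus}
For every torus bundle and every Poisson manifold, the effective action in the holomorphic gauge is
\begin{equation}\label{e:torus}
S=\Scl-\frac{\ii\hbar}2\,\dd\tau\sum_{V=3,5,7,\dots}\GG_{V+1}(\tau)\,\frac\de{\de\zeta}\Str N^V .
\end{equation}
\end{Thm}
\begin{proof}
By \eqref{e:fourier}, all propagators of a graph lie pointwise in the span of the $\zeta_a-\zeta_b$ and $\dd\tau$. This span has dimension at most $V$, so a nonzero graph has $E\le V$. A graph with a univalent vertex vanishes on integrating over that vertex, because the superfields have constant coefficients in $e^1,e^2$ and $\omega_0$ has no constant mode. Apart from $\Scl$, only cycles of length $V\ge3$ remain. There are $(V-1)!/2$ labelings of such a cycle, so its contribution is
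\[
\frac u{2V}\,(-1)^{V(V-1)/2}\;p_*\bigl(\omega_{V1}\omega_{12}\cdots\omega_{V-1,V}\;\sfP_{V1}\sfP_{12}\cdots\sfP_{V-1,V}\,Y_1\cdots Y_V\bigr).
\]

Put $\kappa_a=\zeta_a-\zeta_{a-1}$, with indices modulo $V$. As $\sum\kappa_a=0$, each nonzero term in the product of propagators contains $\dd\tau$ exactly once. Its integral over the positions is the value at zero of a convolution with a bounded factor. This convolution is continuous, and its Fourier series converges absolutely. We may thus replace the product of propagators by
\[
(-1)^V\sum_{n\neq0}\prod_{a=1}^V\Bigl(\frac{\kappa_a}{\mu_n}+\frac{\dd\tau}{\mu_n^2}\Bigr)
=(-1)^V\,V\,\GG_{V+1}\,\dd\tau\,\kappa_2\cdots\kappa_V .
\]
To see the equality, replace the first factor by the sum of all the factors. Since $\GG_{V+1}=0$ for even $V$, we may assume that $V$ is odd.

For odd $V$ the target factor is $\sum J^{j_1}_{1\;j_2}J^{j_2}_{2\;j_3}\cdots J^{j_V}_{V\;j_1}$, where $J^j_{a\;l}=\de^j\de_lY(\sfw_a)$. Each vertex has to supply its own $e^2_a$. Moving these to the left gives $e^2_1\cdots e^2_V\Str(N_1\cdots N_V)$. The factor $\kappa_2\cdots\kappa_V$ sets all the $\zeta_a$ equal, so the supertrace becomes $\Str N^V$, and only its term linear in $\zeta_1$ contributes. Finally,
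\[
p_*\bigl(\kappa_2\cdots\kappa_V\,e^2_1\cdots e^2_V\,\zeta_1\bigr)
=-p_*\bigl(\zeta_1\cdots\zeta_V\,e^2_1\cdots e^2_V\bigr)=-(-1)^{V(V-1)/2}.
\]
Collecting the factors gives $\frac u2\,\GG_{V+1}\,\dd\tau\,\de_\zeta\Str N^V$.
\end{proof}

\subsection{A nontrivial quantum correction}
Write \eqref{e:torus} as $S=\Scl+\hbar S_1$. By \eqref{e:Delta}, $\Delta\Scl=0$. Hence $S_1$ is a cocycle for the differential $\dd+(\Scl,\ )$, which defines the family version of the Poisson complex of \cite[\S7]{BCM}. A quantum canonical transformation starting at order $\hbar$ changes $S_1$ by a coboundary.

\begin{Prop}\label{p:nontrivial}
Let $\CC$ be the mapping torus of a Dehn twist of $T^2$. Suppose that $\pi$ vanishes at $x_0$, and that the isotropy Lie algebra at $x_0$ contains an element $v$ with $\tr(\ad v)^V\ne0$ for some odd $V\ge3$. Then $S_1$ is not a coboundary.
\end{Prop}
\begin{proof}
Take $B=\mathbb R/\mathbb Z$, $\tau\in\ii+\mathbb R$ and $F=0$. The monodromy fixes $e^2$ and $e^1e^2$. Restrict to $x=x_0$ and to the trivial flat subbundle
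\[
\mathsf A=0,\qquad \mathsf B=(e^2a+e^1e^2c)\,v ,
\]
with $a$ even and $c$ odd. All first derivatives of $Y$ vanish there, since $\pi(x_0)=0$ and $\mathsf B_i\mathsf B_j=0$. So the vector field $(\Scl,\ )$ vanishes there, and every coboundary restricts to a form with zero integral over $B$.

On this subbundle $N$ is block diagonal. Its blocks are $\pm\epsilon(a-\zeta c)\ad v$ and the negative transpose of this matrix. Hence
\[
\de_\zeta\Str N^V=\pm2V\epsilon^Va^{V-1}c\,\tr(\ad v)^V .
\]
The integral of $\GG_{V+1}\dd\tau$ over $B$ is the constant term of the Eisenstein series. It equals $-B_{V+1}/(V+1)!$, where $B_{V+1}\ne0$ is a Bernoulli number. So the coefficient of $\epsilon^V$ in $\int_BS_1$ is nonzero.
\end{proof}

A unimodular example is the dual of the Lie algebra $\mathbb R\ltimes\mathbb R^3$ with weights $1,1,-2$, for which $\tr(\ad v)^3=-6$.

\section{The partition function on the torus}\label{s:pf}
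Let $M$ be closed, fix the torus and put $\epsilon=1$. In \cite[\S5.2]{BCM} the action on vacua is regularized by adding a linear combination of $\mathsf t_1$ and $\mathsf t_2$. This is the curvature term of subsection~\ref{ss:torus}, with the curvature regarded as an equivariant parameter (cf.\ \cite{BCQZ}). By Theorem~\ref{t:torus} it produces no quantum corrections. After a linear change of $e^1,e^2$ we may assume that only $\mathsf t_1$ occurs.

\subsection{Admissible gauge fixings}
The global space of vacua is
\[
\Map(\mathbb R^2[1],T^*[1]M)=T[-1]P,\qquad P=\Map(\mathbb R[1],T^*[1]M),
\]
and $\delta_2$ is the de Rham differential of $P$. If $x^\mu,b_\mu$ are coordinates on $T^*[1]M$, then $P$ has coordinates $x^\mu$, $b_\mu$, $\psi^\mu=\delta_1x^\mu$ and $\xi_\mu=\delta_1b_\mu$. It has the even symplectic structure $\{\xi_\mu,x^\nu\}=\{b_\mu,\psi^\nu\}=\delta_\mu^\nu$, and $\delta_1=\{\rho,\ \}$ with $\rho=\psi^\mu\xi_\mu$. We normalize its Liouville Berezinian by $\int e^{-\ii(x^\mu\xi_\mu+\psi^\mu b_\mu)}=1$ on $\mathbb R^m$.

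Put $\sigma=\frac12\pi^{\mu\nu}b_\mu b_\nu$. The action on vacua is $\delta_2\delta_1\sigma$ \cite[\S5.2]{BCM}, and $\mathsf t_1=\pm\delta_2\rho$. So the regularized action is $\delta_2\Theta_t$, where $t\in\mathbb C$ and
\[
\Theta_t=\delta_1\sigma+t\rho=\pi^{\mu\nu}\xi_\mu b_\nu+\tfrac12\psi^\kappa\de_\kappa\pi^{\mu\nu}b_\mu b_\nu+t\,\psi^\mu\xi_\mu .
\]
The Jacobi identity says that $\{\sigma,\delta_1\sigma\}=0$, and it implies $\{\Theta_t,\Theta_t\}=0$.

For an odd function $\Psi$ on $P$, the graph of its Hamiltonian vector field is a Lagrangian submanifold of $T[-1]P$. On this graph $\delta_2\Theta_t$ restricts to $\pm\{\Theta_t,\Psi\}$, and the canonical half-density restricts to the Liouville Berezinian. We allow complex coefficients in $\Psi$ and absorb $\pm\ii/\hbar$ into it. The partition function is then
\begin{equation}\label{e:pf}
Z(t,\Psi)=\int_Pe^{-\{\Theta_t,\Psi\}} .
\end{equation}
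Let $\Psi$ have degree at most one in $\xi$. Modulo the odd variables, $\{\Theta_t,\Psi\}$ is a polynomial of degree at most two in $\xi$. We call $\Psi$ \emph{admissible for $t$} if the real part of its quadratic term is positive definite at every point of $M$. This is a convex condition.

For example, choose a Riemannian metric $g$ and let $p_\mu=\xi_\mu-\Gamma^\kappa_{\nu\mu}\psi^\nu b_\kappa$, which transforms as a covector. The function
\begin{equation}\label{e:Psi}
\Psi=\bar t\,g^{\mu\nu}p_\mu b_\nu+g_{\mu\nu}\pi^{\kappa\mu}p_\kappa\psi^\nu
\end{equation}
has quadratic term $|t|^2|\xi|^2+|\pi^\sharp\xi|^2$. For $t=0$ and a K\"ahler metric, a multiple of \eqref{e:Psi} gives the K\"ahler gauge of \cite[\S5.1]{BCM}, with the Fresnel integral rotated into a Gaussian one.

\subsection{The Euler characteristic}
\begin{Thm}\label{t:euler}
Let $\pi$ be any Poisson structure on a closed manifold $M$. Admissible gauge fixings exist for every $t\ne0$, and they exist for $t=0$ exactly when $\pi$ is nondegenerate. For every admissible $\Psi$, the integral \eqref{e:pf} converges absolutely and
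\[
Z(t,\Psi)=\chi(M).
\]
\end{Thm}
\begin{proof}
Existence follows from \eqref{e:Psi}. For $t=0$ the quadratic term always vanishes on $\ker\pi^\sharp$, so nondegeneracy is necessary. The terms of the exponent that contain odd variables are nilpotent and polynomial in $\xi$. Hence the integrand is a decaying Gaussian times a polynomial, and the integral converges.

Two admissible functions are joined by a segment of admissible ones, along which the decay is uniform. The derivative of the integrand along this segment is $-\{\Theta_t,\dot\Psi\,e^{-\{\Theta_t,\Psi\}}\}$. Its integral vanishes, since Hamiltonian vector fields preserve the Berezinian. So $Z(t,\Psi)$ is independent of $\Psi$.

Let $t\ne0$. The derivation $\{\sigma,\ \}$ raises the degree in $b$, so it is nilpotent. Its exponential $U=\exp(t^{-1}\{\sigma,\ \})$ preserves the bracket and the integral, does not raise the degree in $\xi$, and is the identity modulo odd variables. From $\{\sigma,\rho\}=-\delta_1\sigma$ and $\{\sigma,\delta_1\sigma\}=0$ we get $U\Theta_t=t\rho$. Therefore
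\[
Z(t,\Psi)=\int_Pe^{-\delta_1(tU\Psi)},
\]
and $tU\Psi$ is admissible for the data $\pi=0$, $t=1$. This reduces the case $t\neq0$ to these data.

For these data we use the localization argument of Mathai and Quillen \cite{MQ}. Choose a vector field $v$ with nondegenerate zeros, and a metric, such that near each zero $v$ is linear in Euclidean coordinates. Take $\Psi=\frac12g^{\mu\nu}p_\mu b_\nu+\ii r\,v^\mu b_\mu$ with $r>0$. Integration over the fibers gives $e^{-r^2|v|^2/2}$ times a polynomial in $r$. As $r\to\infty$, only neighborhoods of the zeros contribute. There
\[
\delta_1\Psi=\tfrac12|\xi|^2+\ii r\,(v^\mu\xi_\mu+\psi^\nu\de_\nu v^\mu\,b_\mu),
\]
and the Gaussian integral gives $\det(\de v)/|\det(\de v)|$. By the Poincar\'e--Hopf theorem the sum over the zeros is $\chi(M)$.

Finally, let $\Psi$ be admissible for $t=0$. By compactness it is admissible for all small $t$, with uniform decay. Dominated convergence gives $Z(0,\Psi)=\lim_{t\to0}Z(t,\Psi)=\chi(M)$.
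\end{proof}

\begin{Rem}
The map $U$ is the phase space counterpart of a known conjugation. The operator $e^{\iota_\pi/t}$ intertwines $t\,\dd+[\iota_\pi,\dd]$ with $t\,\dd$ on differential forms (see, e.g., \cite{DSV}).
\end{Rem}

\section{Comparison of the gauges}\label{s:gauges}
The computations of Section~\ref{s:comp} apply to any even vertex satisfying \eqref{e:MC} and, for $g\neq1$, \eqref{e:div}. The following statement therefore carries the loop bounds over to the smooth gauge, in terms of a redefined vertex.

\begin{Prop}\label{p:compare}
There is a series $Y'=Y+O(\hbar^3)$, independent of the surface bundle, with the following properties. It satisfies \eqref{e:MC}, and it satisfies \eqref{e:div} if $Y$ does. The effective action of $Y$ in the smooth gauge and that of $Y'$ in the holomorphic gauge are related by a quantum canonical transformation.
\end{Prop}
\begin{proof}
Treat $s\in[0,\frac12]$ as a further coordinate on the base, and use the propagator $\omega_0-\dd(sG)$. Its differential is again $\delta-h$, and its singular part is $\tilde\lambda=\lambda_s-L\,\dd s$. This form turns products into sums and satisfies $\tilde\lambda^2=0$ and $\dd\tilde\lambda=\delta$. So the residue formula of Lemma~\ref{l:log} and the identity \eqref{e:res} hold with $\tilde\lambda$ in place of $\lambda_s$.

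The only change in the proof of Lemma~\ref{l:leibniz} is that the integral of \eqref{e:res} over $C_I$ may now have a component $c_\gamma(s)\,\dd s$. Here $\gamma$ is the subgraph on $I$. By degree, $\gamma$ must have $2k-2$ edges, where $k=|I|$. As there are no multiple edges, $k\ge4$. In the proof of Proposition~\ref{p:QME} these terms insert an additional vertex $\dd s\,\Xi_s(Y)$, where
\[
\Xi_s(Y)=\sum_{k\ge4}\frac{u^{k-1}}{k!}\sum_\gamma c_\gamma(s)\,\sfP_\gamma\,Y_1\cdots Y_k\Big|_{\mathrm{diagonal}}
\]
and $\sfP_\gamma$ is the product of the edge operators, ordered with the Koszul sign. Let $Y_s$ be the solution of $\de_sY_s=-\Xi_s(Y_s)$ with $Y_{1/2}=Y$. Its derivative cancels the additional vertex.

The $c_\gamma(s)$ are the weights of Rossi and Willwacher. By \cite[Theorem~1.7]{RW}, for each $k$ the sum $\sum c_\gamma\gamma$ is a divergence-free cocycle of degree zero in Kontsevich's complex of connected graphs with all valences at least three. The cocycle property implies that the flow preserves \eqref{e:MC}, and divergence-freeness implies that it preserves \eqref{e:div}. By the valence condition, the flow does not involve the frame dependent linear term of $Y$. Thus \eqref{e:QME} holds over $B\times[0,\frac12]$, and we take $Y'=Y_0$.
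\end{proof}

\begin{Rem}
For torus bundles the interpolating propagator has no constant Fourier mode, so all trees with an edge vanish. The transformation in Proposition~\ref{p:compare} then starts at order $\hbar$. Consequently the class of $S_1$ is the same in both gauges, and Proposition~\ref{p:nontrivial} holds in the smooth gauge too.
\end{Rem}

\section{Conclusions and perspectives}
On bundles of closed surfaces, the effective action of the Poisson sigma model has finite loop order in the holomorphic gauge. It is classical for spheres and one-loop exact for tori, where it is given by \eqref{e:torus}. In genus $g\ge2$ it has at most $3g-2$ loops. The integral over vacua on the torus is the Euler characteristic for every Poisson manifold without boundary that is compact. When $\pi$ is degenerate this statement concerns the regularized action, since no admissible gauge fixing exists at $t=0$.

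We do not know whether the bound $3g-2$ is attained for $g\ge2$. By Theorem~\ref{t:high}, a graph with $\ell$ loops gives a form of holomorphic degree at least $\ell-1$ on the moduli space of curves. It would be interesting to find out which twisted cohomology classes of the mapping class group arise from such graphs, as the Eisenstein classes do in genus one.

\end{document}
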